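# Bent functions and line ovals: a proof by counting disagreements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abdukhalikov proved that the bent functions linear on the members of a spread correspond bijectively to the line ovals of the plane of the dual spread, and that the dual bent function vanishes exactly on the union of the lines. We give a short proof for all spreads at once. The points of the plane are the linear forms on the whole space, and its lines correspond to the linear forms on the members of the spread. A function linear on each member is therefore a set of lines, and its Hamming distance from a point is proportional to the number of those lines that miss the point. The proof uses no coordinates, character sums, normalisation or cited results.

## 1. Known results and what is new

Dillon [8] first studied bent functions that are linear on the members of a Desarguesian spread. Carlet and Mesnager [5] identified this class with the Niho bent functions of [9] and related it to o-polynomials. Carlet [4] and Çeşmelioğlu, Meidl and Pott [7] extended the bentness criterion to other spreads, in terms of bijections and 2-to-1 maps. Much earlier, Kantor [10, Theorem 7] had obtained difference sets from line ovals.

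Abdukhalikov [1] proved the bijection with line ovals and described the dual function. His Theorem 3.1 treats the Desarguesian spread and his Theorem 4.6 treats all spreads (we use the arXiv numbering). The Desarguesian case is developed further in [2, 3].

The simplest earlier proof of the general theorem that I know is the one in [1]. It has five stages:

1. Coordinatise the spread by a prequasifield, which singles out one member.
2. Normalise the function to vanish on that member.
3. Evaluate its Walsh transform by a change of variables and adjoint operators, obtaining the criterion of [4, 7].
4. Show that this criterion is equivalent to the line oval property, treating the exceptional line separately.
5. Undo the normalisation by a second Walsh computation, and normalise the line oval for the converse.

Theorem 3.1 of [1] has its own proof, by a Walsh computation in polar coordinates.

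**What is new** here is the proof, not the theorem. We define the correspondence by restriction of linear forms. It is then a bijection before bentness is even mentioned, and all members of the spread are treated alike. The five stages are replaced by one fact: *two distinct linear forms on a binary vector space disagree on exactly half of it.*

Two ingredients have precedents. Splitting a computation over the members of a spread is standard [6, 8, 9]. In particular, formula (1) below is equivalent, once coordinates are chosen, to the Walsh formulas in [1]. The incidence count in Step 3 is classical and also appears in [1, §2.2].

Section 2 gives the definitions and the statement, and Section 3 is the whole proof. Section 4 translates the result into the notation of [1], to show that nothing has been lost.

## 2. Definitions and statement

Let $V$ be a vector space of dimension $2m\ge 2$ over $\mathbb F_2$. Put $q=2^m$, and let $V^*$ be the space of linear forms on $V$.

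**Bent functions.** For $f,g:V\to\mathbb F_2$, let $d(f,g)$ be the number of $x$ with $f(x)\ne g(x)$. The Walsh coefficient of $f$ at $\ell\in V^*$ is the number of agreements of $f$ and $\ell$ minus the number of disagreements:
$$W_f(\ell)=q^2-2d(f,\ell).$$
The function $f$ is *bent* if $W_f(\ell)=\pm q$ for all $\ell$. Its *dual* $\tilde f$ is then defined by $W_f(\ell)=(-1)^{\tilde f(\ell)}q$. Thus $f$ is bent exactly when every $d(f,\ell)$ equals
$$\tfrac q2(q-1)\qquad\text{or}\qquad\tfrac q2(q+1),$$
and $\tilde f(\ell)$ is $0$ in the first case and $1$ in the second.

**The plane.** A *spread* $\Sigma$ is a set of $q+1$ subspaces of dimension $m$ such that each nonzero vector lies in exactly one of them. Let $\Pi$ have point set $V^*$ and lines
$$[S,\alpha]=\{\ell\in V^*:\ \ell|_S=\alpha\}\qquad(S\in\Sigma,\ \alpha\in S^*).$$
We call $S$ the *direction* of this line.

For distinct $S,S'\in\Sigma$ we have $V=S\oplus S'$, so any pair of linear forms on $S$ and $S'$ extends uniquely to a linear form on $V$. Hence each line has $q$ points, and two lines of different directions meet in exactly one point.

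The lines of direction $S$ are the cosets of the annihilator $S^\perp=[S,0]$. These annihilators meet pairwise in $0$, so they cover all $(q+1)(q-1)$ nonzero forms. Thus $\Pi$ is the usual affine translation plane of the dual spread $\{S^\perp:S\in\Sigma\}$.

**Line ovals.** A *line oval* of $\Pi$ is a set $\mathcal O$ of $q+1$ lines, one of each direction, with no three through a common point. This is the notion used in [1]: a line oval of the projective completion whose nucleus is the line at infinity. Write $E(\mathcal O)$ for the union of its lines.

**Theorem** (Abdukhalikov). *Let $\Sigma$ be any spread of $V$. The map*
$$f\longmapsto\mathcal O_f=\{[S,f|_S]:S\in\Sigma\}$$
*is a bijection from the bent functions that are linear on every member of $\Sigma$ onto the line ovals of $\Pi$. For each such function, $\tilde f(\ell)=0$ if and only if $\ell\in E(\mathcal O_f)$.*

## 3. Proof

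**Step 1: functions are sets of lines.** The members of $\Sigma$ cover $V$ and overlap only in $0$, where all linear forms vanish. Giving a function linear on every member is therefore the same as choosing one linear form on each member. So $f\mapsto\mathcal O_f$ is a bijection from all such functions onto all sets consisting of one line of each direction.

**Step 2: distance counts lines.** Let $n(\ell)$ be the number of lines of $\mathcal O_f$ through the point $\ell$. If $\ell$ is on $[S,f|_S]$, then $f$ and $\ell$ agree on $S$. If not, they restrict to distinct linear forms on $S$, and so disagree at exactly $q/2$ vectors of $S$, all nonzero. Hence
$$d(f,\ell)=\tfrac q2\,\bigl(q+1-n(\ell)\bigr).\tag{1}$$
So $f$ is bent if and only if $n(\ell)\in\{0,2\}$ for all $\ell$. In that case $\tilde f(\ell)=0$ exactly when $n(\ell)=2$, that is, when $\ell\in E(\mathcal O_f)$.

**Step 3: "0 or 2" means line oval.** If $n$ takes only the values $0$ and $2$, no three lines are concurrent. Conversely, suppose no three are concurrent. Then each line of $\mathcal O_f$ meets the other $q$ lines in $q$ distinct points, which are all of its points. So a point on one line of $\mathcal O_f$ is on exactly two. ∎

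## 4. The statements in the notation of [1]

Let $F=\mathbb F_q$, with absolute trace $\mathrm{tr}$. Every $\mathbb F_2$-linear form on $F$ is $x\mapsto\mathrm{tr}(cx)$ for a unique $c\in F$. To recover the statements of [1], we only need to name the linear forms on $V$ and write down their restrictions.

### Arbitrary spreads

Let $Q=(F,+,\circ)$ be a prequasifield. Its spread $\Sigma(Q)$ of $V=F\times F$ consists of $\{(0,y):y\in F\}$ and the subspaces $\{(x,x\circ z):x\in F\}$ for $z\in F$. The transpose $Q^t=(F,+,\star)$ is defined by
$$\mathrm{tr}\bigl((b\star z)x\bigr)=\mathrm{tr}\bigl(b(x\circ z)\bigr).$$
The plane $\mathcal A(Q^t)$ has the lines $X=c$ and $Y=X\star z+c$, for $c,z\in F$.

The form $\ell_{a,b}(x,y)=\mathrm{tr}(ax+by)$ has restrictions
$$\ell_{a,b}(0,y)=\mathrm{tr}(by),\qquad \ell_{a,b}(x,x\circ z)=\mathrm{tr}\bigl((a+b\star z)x\bigr).$$
So the lines of $\Pi$ have equations $b=c$ and $a+b\star z=c$. The map $\ell_{a,b}\mapsto(X,Y)=(b,a)$ therefore identifies $\Pi$ with $\mathcal A(Q^t)$.

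The Theorem now says that the bent functions linear on the members of $\Sigma(Q)$ correspond bijectively to the line ovals of $\mathcal A(Q^t)$, and that
$$\tilde f(a,b)=1+\chi_{E(\mathcal O_f)}(b,a),$$
where $\chi$ denotes the characteristic function. This is **[1, Theorem 4.6]**, including its swap of coordinates.

Explicitly, if $f(0,y)=\mathrm{tr}(\mu y)$ and $f(x,x\circ z)=\mathrm{tr}(G(z)x)$, then
$$\mathcal O_f=\{X=\mu\}\cup\{Y=X\star z+G(z):z\in F\}.$$
The condition that each point $(b,a)$ lies on $0$ or $2$ of these lines says that $z\mapsto G(z)+b\star z$ is bijective for $b=\mu$ and 2-to-1 for $b\ne\mu$. Since $t^{q-1}=1$ for every nonzero $t\in F$, the dual of a bent $f$ is
$$\tilde f(a,b)=(b+\mu)^{q-1}\prod_{z\in F}\bigl(a+b\star z+G(z)\bigr)^{q-1}.$$
The case $\mu=0$ is **[1, Theorem 4.3]**, which contains the criterion of [4, 7].

Finally, the definition of $\mathcal O_f$ shows that $\mathcal O_{f+\ell}$ is the translate of $\mathcal O_f$ by $\ell$. This gives [1, Proposition 4.5]. It also shows that our bijection is the one in [1], which is defined there for $\mu=0$ and extended by translation.

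### Niho bent functions

Let $V=K=\mathbb F_{q^2}$, $U=\{u\in K:u^{q+1}=1\}$ and $\Sigma=\{uF:u\in U\}$. Put $T(x)=x+x^q$. Identify $b\in K$ with the form $\ell_b(x)=\mathrm{tr}(T(bx))$. Its restrictions are
$$\ell_b(\lambda u)=\mathrm{tr}\bigl(\lambda\,T(ub)\bigr)\qquad(\lambda\in F).$$
So the lines of $\Pi$ are the sets $L(u,c)=\{b\in K:T(ub)=c\}$, which are the lines of $K=AG(2,q)$.

The functions linear on the members of $\Sigma$ are given by $f(\lambda u)=\mathrm{tr}(\lambda g(u))$ with $g:U\to F$ arbitrary, and
$$\mathcal O_f=\{L(u,g(u)):u\in U\}.$$
By Section 3, $f$ is bent exactly when this set is a line oval, and every line oval arises in this way. For bent $f$,
$$\tilde f(b)=1+\chi_{E(\mathcal O_f)}(b)=\prod_{u\in U}\bigl(T(ub)+g(u)\bigr)^{q-1}.$$
These are **[1, Theorem 3.1 and Corollary 3.2]**.
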